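\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip}
\usepackage[all,cmtip]{xy}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\bT}{\mathbf{T}}

\title{Suspended labels: a short proof of equivariant\\ scanning and splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Manthorpe and Tillmann that the stable splitting of section spaces can be made diffeomorphism equivariant. The subconfigurations of a configuration themselves form a configuration. By suspending its labels we obtain a spectrum which receives the power set map without any choices and which, for reasons of connectivity, is the required wedge of suspension spectra. For scanning we keep the classical map and let the metric vary. Labels lie in a fibre bundle, and diffeomorphisms need not fix the boundary.
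\end{abstract}

\section{Introduction}

By work of McDuff \cite{McD}, B\"odigheimer \cite{Bod} and Hesselholt \cite{Hes}, scanning identifies the space $C$ of labelled configurations in a manifold $M$ with a section space $\Gamma$, under a connectivity hypothesis. Stably, $C$ is the wedge $V$ of its filtration quotients. This is due to Snaith \cite{Sna} for Euclidean space and was extended in \cite{CMT} and \cite{Bod}.

Each step involves a choice that diffeomorphisms do not respect. Scanning needs a metric, and the splitting needs embeddings of the configuration spaces of $M$ in $\mathbb R^\infty$. Manthorpe and Tillmann \cite[Theorem 4.8]{MT} showed that $\Gamma$ and $V$ are nevertheless joined by a zigzag of equivariant maps which are stable equivalences, so that the homotopy orbits of $\Gamma$ split too. They scan configurations of tubular neighbourhoods, topologised as smooth partial maps, and they construct a power set map from Borel configuration spaces to the Barratt--Eccles model of $\Omega^\infty\Sigma^\infty V$. Bandklayder \cite{Ban} later derived a special case of the splitting, stated without group actions, from nonabelian Poincar\'e duality, the theorems of May and Snaith, and the factorisation homology of free algebras.

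\vskip .1in
{\it Contents and results:}

Our purpose is to prove the theorem of Manthorpe and Tillmann using ordinary configuration spaces only. It appears below as Theorem \ref{thm:main}, with different intermediate terms in the zigzag. Section 2 recalls the filtration of a configuration space. In section 3 we record the metric, the transport of labels and the scanning radius as extra coordinates. The classical scanning formula is then equivariant as it stands; see Theorem \ref{thm:scan}.

The main simplification is in section 4. The non-empty subsets of a finite set in $M$ are distinct points of $B=\coprod_{k\ge1}C_k(M)$, so there is a tautological map from $C$ to a space of labelled configurations in $B$. One usually goes on to map this space to a model of $\Omega^\infty\Sigma^\infty V$, and it is there that equivariance becomes a problem. We omit that step. Suspending the labels $\ell$ times gives the $\ell$th space of a spectrum, and configurations of two or more particles contribute to it only from dimension $2\ell$ on. Hence this spectrum is already equivalent to $\Sigma^\infty V$. No embedding and no infinite loop space theory is needed.

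The tautological map is the James map of Cohen, May and Taylor \cite{CMT}, see also \cite{CCMT}, and the induction over the filtration follows \cite{CMT} and \cite{Bod}. The approximation of a configuration space by its one-particle part is familiar from the calculus of functors; compare \cite{Hes}. We have not seen the two combined in this way. Treating the radius as a coordinate is standard, see for example \cite{CP}, and the use of a contractible space of choices is also the principle behind \cite{MT}. Apart from textbook facts we quote one result, the classical non-equivariant scanning theorem, which is an input to \cite{MT} as well. No result of \cite{MT} is used.

\vskip .1in
{\it Extensions:}

In \cite{MT} diffeomorphisms fix a collar of $\partial M$ and of the submanifold $M_0$ in which particles vanish. Here they need only preserve $M_0$ as a set. The splitting of $C$ itself, Theorem \ref{thm:split}, needs no connectivity hypothesis.

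\section{Configuration spaces with twisted labels}

We fix notation and recall how a configuration space is built up by adding particles. Spaces, products and mapping spaces are compactly generated and weak Hausdorff. A \emph{pointed bundle} is a locally trivial bundle of well-pointed spaces. Its base-points form the \emph{zero section}.

\subsection{Definition and filtration}

Let $\pi:Z\to K$ be a pointed bundle and $K_0\subset K$ a closed subspace. A \emph{particle} is a point of $Z$. It \emph{vanishes} if it lies over $K_0$ or in the zero section, and is \emph{visible} otherwise. Put
\[
\widetilde C_k(K;Z)=\{(z_1,\dots,z_k)\in Z^k:\pi z_i\ne\pi z_j\text{ for }i\neq j\},
\qquad
C(K,K_0;Z)=\Big(\coprod_{k\ge0}\widetilde C_k(K;Z)\Big)\Big/\!\sim,
\]
where $\sim$ permutes particles and deletes vanishing ones. The base-point is the empty configuration. This space is the colimit of the subspaces $C^k=C^k(K,K_0;Z)$ of configurations with at most $k$ visible particles. In particular $C^1$ is $Z$ with the vanishing particles collapsed to a point.

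Let $C_k(K)$ be the space of $k$-element subsets of $K$, and $C_k(K|K_0)$ the subspace of those meeting $K_0$. Let $Z^{[k]}\to C_k(K)$ be the pointed bundle with fibre $\bigwedge_{b\in S}Z_b$ over $S$. If $(K,K_0)$ is a locally finite polyhedral pair then so is $(C_k(K),C_k(K|K_0))$, since $C_k(K)$ is open in the polyhedron $K^k/\Sigma_k$.

\begin{lemma}\label{lem:filt}
Let $(K,K_0)$ be a locally finite polyhedral pair. Then $C^{k-1}\to C^k$ is a cofibration with quotient
\[
C^k/C^{k-1}=C^1\big(C_k(K),C_k(K|K_0);Z^{[k]}\big).
\]
If the fibres of $Z$ are $(\ell-1)$-connected, then $(C^k,C^{k-1})$ is $(k\ell-1)$-connected.
\end{lemma}

\begin{proof}
The space $\widetilde C_k(K;Z)/\Sigma_k$ is a bundle over $C_k(K)$ with fibres $\prod_{b\in S}Z_b$. We obtain $C^k$ by attaching it to $C^{k-1}$ along the fibrewise fat wedge and the part over $C_k(K|K_0)$. This identifies the quotient. Triangulate the base and attach one simplex $\Delta\not\subset C_k(K|K_0)$ at a time, in order of dimension. Each step attaches a product of pairs
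\[
(\Delta,\partial\Delta)\times(X_1,*)\times\dots\times(X_k,*),
\]
where the $X_i$ are fibres of $Z$. This is a cofibration. If the $X_i$ are $(\ell-1)$-connected it is $(k\ell-1)$-connected, as one sees by replacing each $X_i$ by a CW-complex whose cells other than $*$ have dimension at least $\ell$.
\end{proof}

\subsection{Manifolds, sections and group actions}

From now on $M$ is a smooth compact manifold and $\pi:Y\to M$ is a pointed bundle with fibre $X$. We let $M_0\subset M$ be a compact, possibly empty, submanifold which is collared: the closure $M'$ of $M\sm M_0$ is a manifold, possibly with corners, meeting $M_0$ in a codimension zero submanifold of $\partial M'$. For instance $M_0$ may have codimension zero in $M$ or in $\partial M$. Write
\[
C=C(M,M_0;Y),\qquad D^k=C^k/C^{k-1},\qquad V=\bigvee_{k\ge1}D^k .
\]
Let $\dot TM$ be the fibrewise one-point compactification of $TM$. Let $\Gamma$ be the space of sections of $\dot TM\wedge_MY$ over $M\sm M_0$ that take the value $*$ on $\partial M\sm M_0$. Extension by $*$ identifies it with the space $\Gamma(W\sm M_0,W\sm M;\pi)$ of \cite{MT}, where $W$ is $M$ with an external collar.

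Let $G$ be any topological group acting on $Y$ by pointed bundle automorphisms, covering a continuous homomorphism $G\to\Diff(M)$ whose image preserves $M_0$. Then $G$ acts on $C$, $D^k$, $V$ and $\Gamma$. As in \cite{MT}, the equivalences we construct are $G$-maps that are equivalences once the action is forgotten.

\begin{remark}
The collar of $M_0$ is also used in \cite[section 3.1]{MT}, and the theorem fails without it. For $M=[-1,1]$, $M_0=\{0\}$ and $X=S^0$, both $\Gamma$ and $C_2(M)$ are contractible, while $C_2(M|M_0)$ has two contractible components. So $D^2\simeq S^1$. A submanifold of this kind must first be replaced by a closed tubular neighbourhood.
\end{remark}

\section{The scanning map}

We write down the classical scanning map with all its choices displayed, and check that these choices do not change the weak homotopy type of $C$.

\subsection{Definition and equivariance}

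A \emph{lifting function} $\lambda$ assigns continuously, to a path $\omega:I\to M$ and a point $y\in Y_{\omega(0)}$, a lift $\lambda(y,\omega)$ of $\omega$ starting at $y$. We require the lift to stay in the zero section if it starts there. Lifting functions exist, by homotopy invariance of pointed bundles applied to the evaluation $M^I\times I\to M$. They form a contractible space. Indeed, fix one of them, $\mu$, and deform $\lambda$ to $\mu$ by lifting with $\mu$ up to time $t$ and then applying $\lambda$ to the remaining path $s\mapsto\omega(\min\{1,t+s\})$. Since the Riemannian metrics on $M$, with the $C^\infty$ topology, form a convex set, the $G$-space
\[
P=\{(g,\lambda): g\text{ a metric on }M,\ \lambda\text{ a lifting function}\}
\]
is contractible.

We keep visible particles off the boundary by putting $M^\circ=M_0\cup(M\sm\partial M)$ and $C^\circ=C(M^\circ,M_0;Y)$. The $G$-map $C^\circ\to C$ is a homotopy equivalence. To see this, take a vector field that is zero on $M_0$ and points strictly inwards along $\partial M\sm M_0$. Its flow is injective, fixes $M_0$, and takes $M$ into $M^\circ$ at all positive times. Moving particles along the $\mu$-lifts of the flow lines gives a homotopy inverse and both homotopies.

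For a metric $g$, a number $\varepsilon\in(0,1)$ and $z\in M$ put
\[
r(z)=\varepsilon\cdot\min\{1,d_g(z,M_0\cup\partial M)\},\qquad U_z=\{m\in M:d_g(z,m)<r(z)\}.
\]
Call $\varepsilon$ \emph{admissible} for $(g,\lambda,\xi)\in P\times C^\circ$ if for all $z\notin M_0\cup\partial M$
\begin{itemize}
\item[(a)] $\exp_z$ embeds the closed disc of radius $r(z)$, and
\item[(b)] at most one visible particle of $\xi$ lies over $U_z$.
\end{itemize}
If $\varepsilon$ is admissible then so is every smaller positive number. Define the $G$-space
\[
E=\{(g,\lambda,\varepsilon,\xi)\in P\times(0,1)\times C^\circ:\varepsilon\text{ is admissible}\}
\]
and let $p:E\to C$ be the projection. The scanning map $\gamma:E\to\Gamma$ is given by
\begin{equation}\label{eq:scan}
\gamma(g,\lambda,\varepsilon,\xi)(z)=\frac{v}{r(z)-|v|}\wedge y'
\end{equation}
if $\xi$ has a visible particle $y$ over $\exp_z(v)$ with $|v|<r(z)$, and by $*$ otherwise. Here $y'\in Y_z$ is the end point of the $\lambda$-lift from $y$ of the geodesic $t\mapsto\exp_z((1-t)v)$.

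\begin{lemma}\label{lem:cont}
The map $\gamma$ is $G$-equivariant and continuous.
\end{lemma}

\begin{proof}
An element $\alpha\in G$ is an isometry from $g$ to $\alpha\cdot g$, preserves $M_0\cup\partial M$, and takes $\lambda$-lifts to $(\alpha\cdot\lambda)$-lifts. This gives equivariance.

Let $A$ be the space of triples $(g,\lambda,\varepsilon)$ satisfying (a). For a single particle $y$ over $m\in M^\circ$, visible or not, let $\kappa(y,z)$ be the value of the section at $z\in M\sm M_0$. This is jointly continuous in $y$, $z$ and the point of $A$. Indeed, on the closed set $d_g(z,m)\ge r(z)$ it equals $*$. On the closed set $d_g(z,m)\le r(z)$ we have $z\notin\partial M$, for otherwise $m=z\notin M^\circ$. There $v=\exp_z^{-1}(m)$ is continuous by (a), and $\kappa$ is given by \eqref{eq:scan} with $v/0=\infty$.

Failure of (b) is an open condition on $A\times\widetilde C_k(M^\circ;Y)$. Thus $E$ is closed in $A\times C^\circ$, and it suffices to check continuity on tuples $(y_1,\dots,y_k)$ satisfying (b). For these the closed sets
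\[
\{\kappa(y_j,z)=*\text{ for all }j\ne i\},\qquad i=1,\dots,k,
\]
form a cover, and on the $i$th the value of the section is $\kappa(y_i,z)$.
\end{proof}

\subsection{Homotopy equivalence}

\begin{lemma}\label{lem:radius}
Let $\rho:E\to P\times C^\circ$ forget $\varepsilon$. For every subspace $Q\subset P\times C^\circ$ the map $\rho^{-1}(Q)\to Q$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
Fix a metric $g_0$ and let $s(\xi)\in(0,\infty]$ be the least distance in $M$ between two visible particles of $\xi$. We claim that $s$ is bounded away from zero on any compact subset of $C^\circ$. If not, that subset contains distinct points $\xi_1,\xi_2,\dots$ with $s(\xi_j)\to0$. Each point of $\widetilde C_k(M^\circ;Y)$ has a neighbourhood on which all $k$ particles stay a definite distance apart, and whose image therefore contains only finitely many $\xi_j$. Hence every subset of $\{\xi_j\}$ has closed preimage and is closed. But a compact space has no infinite closed discrete subset.

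A compact family of metrics is uniformly comparable to $g_0$, and satisfies (a) for one sufficiently small $\varepsilon$ because $M$ is compact. As $U_z$ has diameter at most $2\varepsilon$, the claim shows that any compact subset of $P\times C^\circ$ has a common admissible number.

Now take $f:I^j\to Q$ and a lift of $f|_{\partial I^j}$, that is, an admissible function $\varepsilon:\partial I^j\to(0,1)$. Choose $\varepsilon_0\le\min\varepsilon$ admissible on all of $f(I^j)$. The constant $\varepsilon_0$ lifts $f$, and on $\partial I^j$ the linear homotopy joins it to $\varepsilon$ through lifts.
\end{proof}

In particular, for a fixed pair $(g,\lambda)$ the space $E_{g,\lambda}=\rho^{-1}(\{(g,\lambda)\}\times C^\circ)$ is a model for $C$, and on it $\gamma$ is the ordinary scanning map. We quote the following result, in which no group appears.

\begin{theorem}[\cite{McD}, \cite{Bod}; for twisted labels \cite{Hes}]\label{thm:classical}
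Let $(M,M_0)$ or $X$ be $0$-connected and fix $(g,\lambda)$. Then scanning $E_{g,\lambda}\to\Gamma$ is a weak homotopy equivalence.
\end{theorem}

The radius is usually suppressed from this statement. One then restricts a configuration to a small disc about $z$ and retracts onto the configurations with at most one particle. For an admissible radius the retraction has nothing to do, and a change of radius alters the map by a homotopy.

\begin{theorem}\label{thm:scan}
Let $(M,M_0)$ or $X$ be $0$-connected. Then the $G$-maps $\Gamma\xleftarrow{\ \gamma\ }E\xrightarrow{\ p\ }C$ are weak homotopy equivalences.
\end{theorem}

\begin{proof}
Since $P$ is contractible, Lemma \ref{lem:radius} shows that $p$ and its restriction to $E_{g,\lambda}$ are weak equivalences. Hence so is the inclusion $E_{g,\lambda}\subset E$, and Theorem \ref{thm:classical} applies.
\end{proof}

The subspace $E_\emptyset=\rho^{-1}(P\times\{\emptyset\})$ is $G$-invariant, is weakly contractible by Lemma \ref{lem:radius}, and is sent to the base-point by $\gamma$ and $p$. So the theorem also holds for the pointed $G$-space $\bar E$ obtained from $E$ by attaching a cone on $E_\emptyset$. If the base-point of $\Gamma$ is degenerate we attach a whisker to it as usual, and map the cone to the whisker.

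\section{Stable splittings}

We construct a spectrum of configurations of subconfigurations and show that both $\Sigma^\infty V$ and $\Sigma^\infty C$ map to it by equivalences. A spectrum is a sequence of pointed spaces $T_\ell$ with maps $S^1\wedge T_\ell\to T_{\ell+1}$. Maps and group actions are levelwise. A stable equivalence is a map inducing isomorphisms on the groups $\pi_i=\operatorname{colim}_\ell\pi_{i+\ell}T_\ell$.

\subsection{Suspending the labels}

For a set $J$ of positive integers put
\[
B=\coprod_{k\in J}C_k(M),\qquad B_0=\coprod_{k\in J}C_k(M|M_0),\qquad Z=\coprod_{k\in J}Y^{[k]},
\]
and let $S^\ell\wedge Z$ be the fibrewise suspension of $Z\to B$. Define a spectrum $\bT^J$ by
\[
T^J_\ell=C(B,B_0;S^\ell\wedge Z),
\]
with structure maps $t\wedge\{z_1,\dots,z_j\}\mapsto\{t\wedge z_1,\dots,t\wedge z_j\}$. The group $G$ acts on $\bT^J$ through its action on $Z\to B$. By Lemma \ref{lem:filt}, the configurations in $T_\ell^J$ with at most one particle form the space $S^\ell\wedge\bigvee_{k\in J}D^k$. Their inclusion is a $G$-map of spectra
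\[
\iota:\Sigma^\infty\bigvee_{k\in J}D^k\longrightarrow\bT^J .
\]

\begin{proposition}\label{prop:linear}
The map $\iota$ is a stable equivalence.
\end{proposition}

\begin{proof}
The fibres of $S^\ell\wedge Z$ are $(\ell-1)$-connected. By Lemma \ref{lem:filt} for $(B,B_0)$, the map $\iota$ is $(2\ell-1)$-connected at level $\ell$. It is therefore an isomorphism on $\pi_{i+\ell}$ once $\ell>i+1$.
\end{proof}

We write $\bT$, $\bT^{\le k}$ and $\bT^{=k}$ when $J$ is $\{1,2,\dots\}$, $\{1,\dots,k\}$ and $\{k\}$ respectively.

\subsection{The power set map}

Define
\[
\sigma:C\longrightarrow T_0,\qquad
\{y_1,\dots,y_k\}\longmapsto\Big\{\bigwedge_{i\in S}y_i\ :\ \emptyset\ne S\subset\{1,\dots,k\}\Big\}.
\]
Different subsets $S$ give particles over different points of $B$, so the formula is continuous on each $\widetilde C_k(M;Y)$. If $y_i$ vanishes then so does every term with $i\in S$. Hence $\sigma$ is well defined and continuous on $C$. It commutes with $G$ and extends uniquely to a $G$-map of spectra $\sigma:\Sigma^\infty C\to\bT$.

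\begin{theorem}\label{thm:split}
The $G$-maps $\Sigma^\infty C\xrightarrow{\ \sigma\ }\bT\xleftarrow{\ \iota\ }\Sigma^\infty V$ are stable equivalences.
\end{theorem}

\begin{proof}
Only $\sigma$ remains to be considered. It takes $\Sigma^\infty C^k$ into $\bT^{\le k}$. Let $q:\bT^{\le k}\to\bT^{=k}$ delete the particles over $C_j(M)$ for $j<k$. A set with $k$ elements has just one subset with $k$ elements, so $q\sigma$ is the collapse $C^k\to D^k$ followed by $\iota$. This gives a commutative diagram
\[
\xymatrix@C=18pt{
 & \pi_*\Sigma^\infty C^{k-1}\ar[r]\ar[d]^{\sigma} & \pi_*\Sigma^\infty C^{k}\ar[r]\ar[d]^{\sigma} & \pi_*\Sigma^\infty D^k\ar[d]^{\iota}_{\cong} & \\
0\ar[r] & \pi_*\bT^{\le k-1}\ar[r] & \pi_*\bT^{\le k}\ar[r]^{q} & \pi_*\bT^{=k}\ar[r] & 0.
}
\]
The lower row is exact, because Proposition \ref{prop:linear} identifies it with the sequence of a wedge sum. The upper row is part of the long exact sequence of a cofibration.

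Assume that the left vertical map is an isomorphism, as it trivially is for $k=1$. Then the upper left map is injective in all degrees, so the upper row is short exact too. By the five lemma the middle map is an isomorphism, and by induction this holds for all $k$. Finally, $\pi_*\Sigma^\infty C$ is the colimit of the $\pi_*\Sigma^\infty C^k$, and by Proposition \ref{prop:linear} $\pi_*\bT$ is the colimit of the $\pi_*\bT^{\le k}$.
\end{proof}

\subsection{Induced splittings for section spaces}

The following estimate serves only to replace a wedge by a product in the final statement.

\begin{lemma}\label{lem:conn}
If $(M,M_0)$ or $X$ is $0$-connected, then $\Sigma^\infty D^k$ is $(k-1)$-connected.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:filt} there is a Serre spectral sequence with local coefficients
\[
H_s\big(C_k(M),C_k(M|M_0);\widetilde H_t(X^{\wedge k})\big)\Longrightarrow\widetilde H_{s+t}(D^k).
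\]
By the Hurewicz theorem it suffices to show that it vanishes for $s+t<k$. If $X$ is connected it vanishes for $t<k$.

If $(M,M_0)$ is $0$-connected, every component of $M'$ meets $F=M'\cap M_0$. So $M'$, as a cobordism starting at $F$, has a Morse function without critical points of index zero. The downward flow leaves $M'$ only through $F$, and does so transversally. The points that never reach $F$ form a closed set $L$, the union of the stable manifolds of the critical points, each of positive codimension. Let $O\subset C_k(M)$ consist of the sets not contained in $L$. Flowing until the first point lies in $M_0$ is a deformation retraction of $O$ onto $C_k(M|M_0)$. The complement of $O$ is closed and is a finite union of submanifolds of codimension at least $k$. By general position $(C_k(M),O)$ is $(k-1)$-connected, and the spectral sequence vanishes for $s<k$.
\end{proof}

We write $EG\ltimes_GA=EG_+\wedge_GA$, where $EG\to BG$ is a universal bundle over a CW-complex.

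\begin{theorem}\label{thm:main}
Let $(M,M_0)$ or $X$ be $0$-connected. Then
\[
\Sigma^\infty\Gamma\xleftarrow{\ \gamma\ }\Sigma^\infty\bar E\xrightarrow{\ p\ }\Sigma^\infty C\xrightarrow{\ \sigma\ }\bT\xleftarrow{\ \iota\ }\Sigma^\infty\bigvee_{k\ge1}D^k
\]
is a zigzag of $G$-equivariant stable equivalences. It induces a weak homotopy equivalence
\[
\Omega^\infty\Sigma^\infty\big(EG\ltimes_G\Gamma\big)\simeq\prod_{k\ge1}\Omega^\infty\Sigma^\infty\big(EG\ltimes_GD^k\big).
\]
\end{theorem}

\begin{proof}
The first statement combines Theorems \ref{thm:scan} and \ref{thm:split}. For a well-pointed $G$-space $A$, the skeleta of $BG$ filter $EG\ltimes_GA$ by cofibrations. The $j$th quotient is a wedge of copies of $S^j\wedge A$, naturally in $A$. Hence $EG\ltimes_G-$, applied levelwise, preserves stable equivalences and connectivity. It also commutes with wedges, and we obtain
\[
\Sigma^\infty(EG\ltimes_G\Gamma)\simeq\bigvee_{k\ge1}\Sigma^\infty(EG\ltimes_GD^k).
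\]
By Lemma \ref{lem:conn} only finitely many summands contribute to each homotopy group. So the wedge is also the product, and the result follows on applying $\Omega^\infty$.
\end{proof}

\end{document}
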